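# The Periodic Dilation Completeness Problem: the exact rate of approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dan and Guo proved that a function in the infinite polydisk algebra $\mathbf A_{R,\infty}$, $R>1$, is cyclic in the Hardy space $\mathbf H^2_\infty$ if it has no zeros. We replace this qualitative statement by an asymptotic formula, valid in a larger class of functions. For dilation systems it reads as follows. Let $\psi$ have any positive Sobolev smoothness, and let $D_N$ be the distance in $L^2(0,1)$ from $\sqrt2\sin\pi x$ to the span of $\psi(x),\dots,\psi(Nx)$. If the Bohr transform of $\psi$ has no zeros, then $D_N^2\log N$ converges to the logarithm of a positive integer, which counts the zeros on the infinite torus. We also determine the decay of $D_N$ when this limit vanishes.

## 1. Introduction

Extend $\psi=\sum a_n\sqrt2\sin n\pi x\in L^2(0,1)$ to an odd $2$-periodic function. The Periodic Dilation Completeness Problem (PDCP) of Wintner [Win] and Beurling [Beu] asks when $\{\psi(kx)\}_{k\ge1}$ is complete in $L^2(0,1)$. Write $n=\prod p_j^{\alpha_j(n)}$, where $p_j$ is the $j$-th prime. The system is complete exactly when the Bohr transform $F=\sum a_n\zeta^{\alpha(n)}$ is cyclic in the space $\mathbf H^2_\infty$ of power series with square-summable coefficients [HLS, Ni1].

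A cyclic vector has no zeros in $\mathbb D_2^\infty=\mathbb D^\infty\cap\ell^2$. The converse was proved for polynomials by Neuwirth, Ginsberg and Newman [NGN], and for functions holomorphic near a closed finite polydisk by Nikolski [Ni1]. Dan and Guo [DG, Theorem 3.1] proved it for $\mathbf A_{R,\infty}$, the uniform closure of the polynomials on $R\overline{\mathbb D}^\infty$, $R>1$. The recent papers [Ni2, AN] survey the problem and treat products of "free" polynomials in other sequence spaces.

These results say that a distance tends to zero. In the non-periodic problem attached to the Riemann hypothesis, the size of that distance has been studied closely. Báez-Duarte, Balazard, Landreau and Saias [BBLS] bounded its square below by $C/\log N$ and conjectured that this is the true asymptotic behaviour. Burnol [Bu] put the squared multiplicities of the zeros into the constant, and Bettin, Conrey and Farmer [BCF] obtained a conditional upper bound. Oliveira [Ol] proved a lower bound of the same kind for Dirichlet polynomials, in the Nyman–Beurling norm. For polynomials in one variable the exact asymptotics is known; Burnol derives it from the work of Grenander and Rosenblatt [GR]. Here we prove the asymptotic formula for the periodic problem, in infinitely many variables.

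Fix a weight $\lambda=(\lambda_j)$ with $\lambda_*=\inf\lambda_j>0$, and give $\zeta^\alpha$ the degree $|\alpha|=\sum\lambda_j\alpha_j$. For $F=\sum c_\alpha\zeta^\alpha$ put
$$F_s=\sum c_\alpha e^{-s|\alpha|}\zeta^\alpha,\qquad \mathbf S_\lambda=\{F:\ F_{-\delta}\in\mathbf H^2_\infty\text{ for some }\delta>0\},$$
$$d_T=d_T(F)=\inf\{\|1-PF\|_2:\ P\text{ a polynomial of degree}\le T\}.$$
Thus $F$ is cyclic if and only if $d_T\to0$. Two weights are of main interest.

- For $\lambda_j=1$, the class $\mathbf S_\lambda$ contains every $\mathbf A_{R,\infty}$, and also unbounded functions.
- For $\lambda_j=\log p_j$, it is defined by $\sum|a_n|^2n^\varepsilon<\infty$ for some $\varepsilon>0$, and $d_{\log N}=D_N$.

Section 2 collects estimates for $\log F$, where $F\in\mathbf S_\lambda$ has no zeros in $\mathbb D_2^\infty$.

In Section 3 we fix all variables but $\zeta_j$ on the torus, and sum the squared multiplicities of the zeros of $F$ on the circle $|\zeta_j|=1$. This sum is almost surely a constant $k_j$, and only finitely many $k_j$ are nonzero.

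Section 4 contains the main result (Theorem 4.1):
$$\lim_{T\to\infty}T\,d_T(F)^2=\sum_jk_j\lambda_j .$$
In particular, the theorem of Dan and Guo holds throughout $\mathbf S_\lambda$, with the optimal rate $d_T=O(T^{-1/2})$. Our lower bound adapts the method of [GR, Bu]. The upper bound uses a product of truncated exponentials over many scales, a device borrowed from Harper [Ha] and Radziwiłł and Soundararajan [RS].

In Section 5 we determine the rate when the limit is zero, for $\mathbf A_{R,\infty}$ and for the Sobolev class. It is governed by the distribution of the distance from the torus to the zero set.

Section 6 shows that the formula fails if the exponential weight defining $\mathbf S_\lambda$ is replaced by a non-quasianalytic one. The quasianalytic weights in between are left open.

## 2. Preliminaries

### 2.1. Slices

Let $\rho$ be Haar measure on $\mathbb T^\infty$, and let $\mathbf H^p_\infty\subset L^p(\rho)$ be the Hardy spaces. Write $Y_{(n)}$ for the restriction of $Y$ to the first $n$ variables. For $1\le p<\infty$, a power series $Y$ lies in $\mathbf H_\infty^p$ if and only if $\sup_n\|Y_{(n)}\|_p<\infty$. In that case $Y_{(n)}\to Y$ in norm, and $\|Y_s\|_p\le\|Y\|_p$ for $\operatorname{Re}s\ge0$.

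By Weissler's theorem [We], the map $h(z)\mapsto h(rz)$ is a contraction from $H^2(\mathbb D)$ to $H^p(\mathbb D)$ when $p\ge2$ and $r\le\sqrt{2/p}$. The norms of such operators multiply over the variables, by Minkowski's inequality (see [Ba]). Hence
$$\|Y_\sigma\|_p\le\|Y\|_2\quad\text{if }e^{-\sigma\lambda_*}\le\sqrt{2/p}.\tag{2.1}$$

Throughout Sections 2–5, $F\in\mathbf S_\lambda$ has no zeros in $\mathbb D_2^\infty$. We may multiply $F$ by a constant, and rescale $\lambda$ and $T$ by a common factor. By (2.1) we can therefore assume
$$F(0)=1,\qquad F_{-20}\in\mathbf H^q_\infty\ \text{ for some }q>2.$$
Constants may depend on $F$ and $\lambda$, but not on $T$.

The flow $\tau_t\zeta=(e^{-it\lambda_j}\zeta_j)_j$ preserves $\rho$, and $Y_s\circ\tau_t=Y_{s+it}$. Suppose $Y_{-b}\in\mathbf H^p_\infty$, and let $\mathcal C$ be a compact subset of $\{\operatorname{Re}s>-b\}$. The sub-mean value inequality and Fubini's theorem give
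$$\big\|\sup_{s\in\mathcal C}|Y_s|\big\|_p\le C_{\mathcal C}\|Y_{-b}\|_p,\tag{2.2}$$
at first for functions of finitely many variables. Hence, along a subsequence, the functions $s\mapsto (Y_{(n)})_s(\zeta)$ converge locally uniformly for all $\zeta$ in a flow-invariant set of full measure. The limit $s\mapsto Y_s(\zeta)$ is the *slice* of $Y$ at $\zeta$, and it satisfies (2.2).

Let $G=\log F$, with $G(0)=0$. Since $\log|F_{(n)}|$ has mean zero on every torus of radius less than one, Fatou's lemma gives $\log|F|\in L^1(\rho)$.

**Lemma 2.1.** *For $\sigma>0$, $r=e^{-\sigma\lambda_*}$ and $p\ge1$,*
$$\int\exp\Big(p\,\frac{1-r}{4r}\,|G_\sigma|\Big)d\rho\le1+\|F\|_p^p.$$

*Proof.* It suffices to treat $F_{(n)}$. Write $F_\sigma(\zeta)=\tilde F(r\zeta)$, where $\tilde F$ is a dilate of $F$ with $\|\tilde F\|_p\le\|F\|_p$. The function $z\mapsto\log\tilde F(z\zeta)$ is holomorphic in $\mathbb D$ and vanishes at $0$. Its Taylor coefficients are therefore at most $4A(\zeta)$ in modulus, where $A(\zeta)$ is the mean of $\log^+|\tilde F(e^{i\theta}\zeta)|$ over $\theta$. So $|G_\sigma|\le4rA/(1-r)$, and Jensen's inequality finishes the proof. ∎

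In particular, $G_\sigma\in\mathbf H^p_\infty$ for all $\sigma>0$ and $p<\infty$. We write $f$ and $g$ for the slices of $F$ and $G$ at $\zeta$. Then $f$ is holomorphic for $\operatorname{Re}s>-20$, and $f=e^g$ for $\operatorname{Re}s>0$. Put
$$\Delta(\zeta)=\min\big(1,\operatorname{dist}(0,f^{-1}(0))\big).$$
Then $\Delta>0$ almost everywhere, and $|\Delta\circ\tau_t-\Delta|\le|t|$.

### 2.2. Estimates for $\log F$

Define
$$L_0=2+|g(1)|+\log^+\max_{|s-1|\le16}|f(s)|,\qquad L=\sup_{t\in\mathbb R}\frac{L_0\circ\tau_t}{1+|t|},\qquad M=1+\max_{0\le\sigma\le1}|f(\sigma)|.$$
Note that $L\circ\tau_t\le(1+|t|)L$. Apply (2.2), Lemma 2.1 and the subharmonicity of $e^{c|g|}$. This gives $c>0$ such that
$$\int\exp\Big(cp\sup_{|t|\le1}L_0\circ\tau_t\Big)d\rho\le C^p\big(1+\|F_{-20}\|_p^p\big),\qquad p\ge2.\tag{2.3}$$
Summing the resulting tail estimates over unit intervals of $t$, we find that $e^{cL}\in L^1(\rho)$ for some $c>0$.

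By Jensen's formula, $f$ has at most $CL_0$ zeros $z$ with $|z-1|\le8$. Landau's lemma [Ti, §3.9, Lemma α] gives
$$\frac{f'}{f}(s)=\sum_{|z-1|\le8}\frac1{s-z}+O(L_0),\qquad|s|\le3.\tag{2.4}$$
All zeros satisfy $\operatorname{Re}z\le0$. So for $0\le\sigma\le1$ we have $|\sigma-z|\ge(\sigma+\Delta)/2$ and $\operatorname{Re}(\sigma-z)^{-1}\ge0$. Consequently, for $k\ge1$ and $0\le\sigma\le\sigma'\le1$,
$$|g^{(k)}(s)|\le C_kL(\sigma+\Delta)^{-k}\quad\text{if }|s-\sigma|\le(\sigma+\Delta)/4,\tag{2.5}$$
$$|\operatorname{Im}g(\sigma)|\le CL,\qquad \operatorname{Re}\big(g(\sigma)-g(\sigma')\big)\le CL(\sigma'-\sigma),\qquad \operatorname{Re}g(\sigma)\le\log M\le L.\tag{2.6}$$
The second inequality in (2.6) is a local form of the ratio estimate of [NGN].

Let $\mathcal P_T$ be the set of $P\in\bigcap_{p<\infty}\mathbf H_\infty^p$ whose coefficients vanish for $|\alpha|>T$. For such $P$, each $P_{(n)}$ is a polynomial and $P_{(n)}F\to PF$ in $L^2$. Hence $d_T\le\|1-PF\|_2$.

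For $\varphi\in C_c^\infty(\mathbb R)$ write $\varphi(x)=\int\check\varphi(t)e^{-itx}dt$, and set
$$\varphi(D/\Lambda)Y=\int\check\varphi(t)\,Y\circ\tau_{t/\Lambda}\,dt.$$
This operator multiplies the coefficient of $\zeta^\alpha$ by $\varphi(|\alpha|/\Lambda)$. Fix $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$.

**Lemma 2.2.** *If $0<\sigma\le1$ and $\Lambda\ge1/\sigma$, then*
$$|\chi(D/\Lambda)G_\sigma-G_\sigma|\le CL\big(\Lambda(\sigma+\Delta)\big)^{-4}.$$

*Proof.* Put $r=\sigma+\Delta$. Let $R(t)$ be $g(\sigma+it)$ minus its Taylor polynomial of degree $3$ at $t=0$. For $|t|\le r/4$, (2.5) gives $|R(t)|\le CL(|t|/r)^4$.

For $|t|>r/4$, the same bound holds for the nonconstant Taylor terms. Moreover, (2.5) applied along the flow gives $|g(\sigma+it)-g(\sigma)|\le CL(1+|t|)\Lambda|t|$. In both cases,
$$|R(t/\Lambda)|\le CL(1+|t|)^2\big(|t|/(\Lambda r)\big)^4.$$
Integrate against $\check\chi$, which has integral $1$ and vanishing higher moments. ∎

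## 3. Zeros on the infinite torus

Let $n_m(\zeta)$ be the number of $t\in[0,1)$ such that $it$ is a zero of $f$ of order exactly $m$. The purpose of this section is the following result.

**Theorem 3.1.** *There are integers $k_{j,m}\ge0$, only finitely many of them nonzero, with the following properties. For almost every choice of the other variables on the torus, the function $\zeta_j\mapsto F(\zeta)$ has exactly $k_{j,m}$ zeros of order $m$ on $\mathbb T$. Moreover,*
$$2\pi\int n_m\,d\rho=\sum_jk_{j,m}\lambda_j .$$

We need a lemma in two variables. Its local part is the classical argument behind Rellich's theorem on hyperbolic polynomials. Call a polygonal path in $\mathbb R^2$ *increasing* if the directions of its edges lie in the closed positive quadrant.

**Lemma 3.2.** *Let $h$ be holomorphic near $\{\operatorname{Im}z_1\le0,\ \operatorname{Im}z_2\le0\}$, with no zeros in the interior of this set. Let $N_m(\gamma)$ be the total number of zeros of order $m$ of the restrictions of $h$ to the edges of $\gamma$. If $\gamma$ and $\gamma'$ are increasing paths with the same endpoints, then $N_m(\gamma+\xi)=N_m(\gamma'+\xi)$ for almost every $\xi\in\mathbb R^2$.*

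*Proof.* Put $x=z_1-z_2$ and $y=z_1+z_2$. Then $h\ne0$ where $\operatorname{Im}y<-|\operatorname{Im}x|$. Move a real zero of $h$ to the origin. Each local branch of $\{h=0\}$ has an injective parametrization $x=u^r$, $y=Y(u)$. We have $\operatorname{Im}Y\ge0$ on the $2r$ rays where $u^r$ is real.

Suppose the real points of the branch accumulate at the origin. Then $Y$ is real on one of these rays. Reflection in its line permutes the rays and conjugates $Y$, so $Y$ is real on all of them. Reflecting in two adjacent rays gives $Y(e^{2\pi i/r}u)=Y(u)$, whence $r=1$. The branch is thus a real-analytic graph $y=Y(x)$. Also $|Y'|\le1$ on the real axis, for otherwise a small imaginary displacement of $x$ would give a zero with $\operatorname{Im}y<-|\operatorname{Im}x|$.

A $1$-Lipschitz graph has a limit at any finite endpoint, and the local description continues it past that point. So the real zero set consists of a discrete set and a locally finite family of analytic $1$-Lipschitz graphs over the whole $x$-axis. Add to the discrete set the real singular points of the reduced curve $\{h=0\}$. Off this set, $h$ vanishes to a constant order along each graph.

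By Sard's theorem, for almost every $\xi$ the translated paths avoid the discrete set, have no vertex on a graph, and meet the graphs transversally. The function $y-Y(x)$ is nondecreasing along an increasing path. Hence the path crosses a graph once if the graph separates its endpoints, and does not meet it otherwise. The order of the zero at a crossing is the order of $h$ along that graph. ∎

**Proof of Theorem 3.1.** For $S\subseteq\mathbb N$, define slices $f^S$ and counts $n_m^S$ by moving only the variables $\zeta_j$ with $j\in S$. Put $\nu_m(S)=\int n_m^S\,d\rho$. Jensen's formula gives
$$\sum_m m\,n^S_m\le\log_2\big(1+\epsilon_S/|F|\big),\qquad \epsilon_S=\max_{|s|\le2}|f^S(s)-f^S(0)|.$$
The proof of (2.2) shows that $\epsilon_S\in L^2$. For $S=S_n=\{n+1,n+2,\dots\}$ it gives $\|\epsilon_S\|_2\le C\|(F-F_{(n)})_{-20}\|_2\to0$. Since $\log|F|\in L^1$, we conclude that
$$\sum_m m\,\nu_m(\mathbb N)<\infty,\qquad \nu_m(S_n)\to0.\tag{3.1}$$

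Let $S$ and $S'$ be disjoint. For almost every $\zeta$ there is a two-variable slice $h_\zeta(z_1,z_2)$, obtained by multiplying $\zeta_j$ by $e^{-iz_1\lambda_j}$ for $j\in S$ and by $e^{-iz_2\lambda_j}$ for $j\in S'$. It is holomorphic for $\operatorname{Im}z_1,\operatorname{Im}z_2<20$. It is a locally uniform limit of slices of the functions $(F_{(n)})_{1/n}$, and it is not identically zero. By Hurwitz's theorem it satisfies the hypothesis of Lemma 3.2. By Fubini's theorem and the invariance of $\rho$, the conclusion of that lemma holds with $\xi=0$ for almost every $\zeta$.

First compare the diagonal of the unit square with two of its sides. This gives $\nu_m(S\cup S')=\nu_m(S)+\nu_m(S')$.

Next take $S=\{j\}$ and $S'=\{i\}$, and compare the two increasing paths along the boundary of $[0,2\pi/\lambda_j]\times[0,\theta]$. The two vertical sides contribute equally, by periodicity. So the number of zeros of order $m$ on the $\zeta_j$-circle is almost surely unchanged by any given rotation of $\zeta_i$. This holds for every $i$, so that number is almost surely a constant $k_{j,m}$. Therefore $2\pi\nu_m(\{j\})=k_{j,m}\lambda_j$.

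Additivity and (3.1) now give the stated formula. They also give $\sum_{j,m}mk_{j,m}\lambda_j<\infty$. Since $\lambda_*>0$, only finitely many $k_{j,m}$ are nonzero. ∎

## 4. The asymptotic formula

Put $k_j=\sum_m m^2k_{j,m}$ and $\nu=\sum_jk_j\lambda_j$. By Theorem 3.1, $\nu=2\pi\int\sum_m m^2n_m\,d\rho$.

**Theorem 4.1.** *If $F\in\mathbf S_\lambda$ has no zeros in $\mathbb D_2^\infty$, then*
$$\lim_{T\to\infty}T\,d_T(F)^2=\sum_jk_j\lambda_j<\infty .$$
*In particular, a function in $\mathbf S_\lambda$ is cyclic if and only if it has no zeros in $\mathbb D_2^\infty$.*

Taking $\lambda_j=\log p_j$ gives the statement for the PDCP.

**Corollary 4.2.** *Suppose $\sum|a_n|^2n^\varepsilon<\infty$ for some $\varepsilon>0$. If the Bohr transform of $\psi$ has a zero in $\mathbb D^\infty_2$, then $\inf_ND_N>0$. Otherwise*
$$D_N^2=\frac{\log n_\psi+o(1)}{\log N},\qquad n_\psi=\prod_jp_j^{k_j}\in\mathbb N .$$

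**Example 4.3.** For $n\ge2$, the function $\psi=\sin\pi x-\sin n\pi x$ has $n_\psi=n$. Kozlov's function, equal to $\chi_{(0,1/2)}$ on $(0,1)$, has Bohr transform
$$\frac{\sqrt2}{\pi}(1+\zeta_1)\prod_{j\ge2}(1-\zeta_j/p_j)^{-1}.$$
For this function, $D_N^2\sim\log2/\log N$.

Both halves of the proof use the polynomial $\kappa_m$ of degree less than $m$ such that $\int_0^1\kappa_mp\,dx=p(0)$ whenever $\deg p<m$. Expanding in Legendre polynomials gives
$$\int_0^1\kappa_m^2\,dx=\kappa_m(0)=\sum_{k<m}(2k+1)=m^2 .$$

### 4.1. The lower bound

**Proposition 4.4.** $\liminf_{T\to\infty}Td_T^2\ge\nu$.

*Proof.* By monotonicity it suffices to consider integers $T=N$. Choose polynomials $P_N$ of degree at most $N$ such that $u_N=1-P_NF$ satisfies $\|u_N\|_2^2\le d_N^2+N^{-2}$. Let $p$ be the slice of $P_N$, and put $\Pi(y)=1/(\pi(1+y^2))$.

By Fubini's theorem and the Borel–Cantelli lemma, almost every $\zeta$ satisfies
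$$\int\log^-|f(iy)|\,\Pi(y)\,dy<\infty,\qquad\int|(pf)(iy)|^2\,\Pi(y)\,dy\le N^2\quad\text{for large }N.$$
Fix such a $\zeta$. The function $p$ is bounded in the right half-plane, and $e^{Ns}p(s)$ is bounded in the left one. With $N_+=0$ and $N_-=N$, it follows that
$$\log|p(\pm1+it)|\le N_\pm+\int\big(\log|pf|+\log^-|f|\big)(iy)\,\Pi(t-y)\,dy .$$

We have $\Pi(t-y)\le2(1+t^2)\Pi(y)$. By Jensen's inequality, the term with $pf$ is at most $\frac12\log(2(1+t^2)N^2)$. By dominated convergence, the term with $\log^-|f|$ is $o(t^2)$. Also $\log|f(s)|\le L(1+|\operatorname{Im}s|)$ for $|\operatorname{Re}s|\le1$. Hence $V(s)=e^{s^2}(1-p(s)f(s))$ decays rapidly in this strip, and
$$|V(\pm1+it)|\le C(\zeta)\,Ne^{N_\pm}e^{-t^2/2}.$$

Write $V(s)=\int b(x)e^{-Nsx}dx$. Plancherel's theorem gives
$$N\int|V(\sigma+it)|^2dt=2\pi\int|b(x)|^2e^{-2N\sigma x}dx,\qquad|\sigma|\le1.$$
Taking $\sigma=\pm1$, we see that $\int|b(x)||x|^l\,dx$, taken outside $[-\eta,1+\eta]$, tends to $0$ as $N\to\infty$. Here $\eta>0$ and $l\ge0$ are fixed.

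Let $it_k$ be finitely many distinct zeros of $f$, of orders $m_k$. Since $V-e^{s^2}$ vanishes to order at least $m_k$ at $it_k$,
$$\int_{-\eta}^{1+\eta}b(x)\,x^le^{-iNt_kx}dx=e^{-t_k^2}\delta_{l0}+o(1),\qquad 0\le l<m_k .$$
Pair $b$ with $\sum_ke^{-t_k^2}\kappa_{m_k}(x)e^{-iNt_kx}$ on this interval. The pairing tends to $\sum m_k^2e^{-2t_k^2}$. By the Riemann–Lebesgue lemma, the squared norm of the test function tends to $\sum e^{-2t_k^2}\int_{-\eta}^{1+\eta}\kappa_{m_k}^2$. Apply the Cauchy–Schwarz inequality, let $\eta\to0$, and exhaust the zeros on the imaginary axis. We obtain
$$\liminf_{N\to\infty}N\int e^{-2t^2}|u_N(\tau_t\zeta)|^2dt\ge2\pi\sum_km_k^2e^{-2t_k^2}.$$
By flow invariance, the mean of the right side is $\nu\int e^{-2t^2}dt$. Fatou's lemma completes the proof. ∎

### 4.2. An approximate inverse

Put $E(x)=\sum_{k=0}^4x^k/k!$ and $v(x)=|\operatorname{Im}x|+(\operatorname{Re}x)_+$.

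**Lemma 4.5.** *For $x\in\mathbb C$ and $v=v(x)$,*
$$\log|E(-x)e^x|\le(\operatorname{Re}x)_++C\min(v^{4/3},v^{2/3}).$$

*Proof.* There are three elementary bounds for the left side.

- If $|x|\le1$, it is at most $C|x|^5$.
- If $\operatorname{Re}x\ge0$, then $|x|\le v$, so it is at most $\operatorname{Re}x+\log E(v)$.
- If $\operatorname{Re}x=-a<0$, then $|x|\le a+v^2/|x|$. Since $E(a+b)\le e^aE(b)$ for $b\ge0$, it is at most $\log E(v^2/|x|)$. Here $v^2/|x|\le v$.

For $v\ge1$, use the last two bounds and $\log E(v)\le Cv^{2/3}$. For $v<1$, use the first bound if $|x|\le v^{2/3}$, and the third otherwise. ∎

**Proposition 4.6.** *For each $\varepsilon>0$ there is a constant $C$ with the following property. For every large $B=8^J$ and every $T\ge B$, there is $Q\in\mathcal P_{CB^{-1/3}T}$ such that*
$$|1-QF_{B/T}|\le\frac{CMe^{\varepsilon L}}{B+T\Delta}\quad\text{almost everywhere}.$$

*Proof.* Let $K$ be a large integer, chosen below, and let $J\ge K$. Only the constants $C_K$ and $c_K$ depend on $K$. Put $\sigma_j=8^{\max(j,J)}/T$ if this is at most $1$, and $\sigma_j=\infty$ otherwise. Set $G_\infty=0$. For the finitely many $j>J-K$ with $\sigma_j<\infty$, define
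$$Y_j=\frac{G_{\sigma_j}-G_{\sigma_{j+K}}}K,\qquad X_j=\chi(4^jD/T)Y_j,\qquad x_j=2^{-j}X_j,\qquad Q=\prod_jE(-x_j)^{2^j}.$$
The degree of $Q$ is at most $\sum_j4\cdot2^j\cdot4^{-j}T\le4\cdot2^{K}B^{-1/3}T$. The sum $\sum Y_j$ telescopes to $G_{B/T}$. Therefore
$$QF_{B/T}=\prod_j\big(E(-x_j)e^{x_j}\big)^{2^j}e^{Y_j-X_j}.\tag{4.1}$$

Put $w=B+T\Delta$ and $\gamma_j=4^j/(T\sigma_j+T\Delta)$. The denominator is at least $\max(8^j,w)$, so
$$\gamma_j\le\min(2^{-j},w^{-1/3}).$$
We claim that
$$|X_j-Y_j|\le CL\gamma_j^4/K,\qquad|x_j|\le C_KL\gamma_j.\tag{4.2}$$
The first bound is Lemma 2.2. For the second it suffices to show $|Y_j|\le C_KL2^j\gamma_j$. If $\sigma_{j+K}<\infty$, integrate (2.5) over $[\sigma_j,\sigma_{j+K}]$, which has length at most $8^{j+K}/T$. If $\sigma_{j+K}=\infty$, then $8^j/T>8^{-K}$. In that case $|Y_j|\le C_KL$ by (2.5), while $2^j\gamma_j\ge8^{-K}/2$.

Exactly $K$ indices have $\sigma_{j+K}=\infty$, and the finite values $\sigma_{j+K}$ sum to at most $8/7$. So (2.6) gives
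$$v(Y_j)\le CL/K,\qquad\sum_j(\operatorname{Re}Y_j)_+\le\log M+CL/K .$$
By (4.2), $\sum|X_j-Y_j|\le CL/K$, and $v(X_j)\le A:=CL/K$. Now (4.1) and Lemma 4.5 yield
$$\log|QF_{B/T}|\le\log M+\frac{CL}K+CA\sum_j\min\Big(\frac A{2^j},\frac{2^j}A\Big)^{1/3}\le\log M+\frac{C'L}K.$$
Fix $K$ with $C'/K\le\varepsilon/2$.

Suppose $L^5\le c_Kw$, with $c_K$ small. Then every $|x_j|\le1/2$. By (4.1) and (4.2), $QF_{B/T}$ is the exponential of a quantity bounded by
$$C_KL^5\sum_j(2^j\gamma_j^5+\gamma_j^4)\le C_KL^5/w.$$
Hence $|1-QF_{B/T}|\le C_KL^5/w$. If instead $L^5>c_Kw$, then
$$|1-QF_{B/T}|\le2Me^{\varepsilon L/2}\le C_KMe^{\varepsilon L/2}L^5/w.$$
Both cases give the assertion. ∎

### 4.3. The upper bound

It remains to invert $\Theta=F/F_{B/T}$ with the optimal error. We do this for all multiplicities at once.

**Proof of Theorem 4.1.** By Theorem 3.1 there is $m_0\ge1$ such that, almost surely, the zeros of $f$ on the imaginary axis have order at most $m_0$. Fix a small $\varepsilon>0$ and a large $B=8^J$. Write $\mathcal L\Psi(z)=\int_0^1\Psi(x)e^{-zx}dx$.

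*Step 1: the model.* For $1\le l\le m$, the $l$-th primitive of $\delta_0-\kappa_m\mathbf 1_{[0,1]}$ is bounded and supported in $[0,1]$. Its transform is $(1-\mathcal L\kappa_m(z))/z^l$. Hence
$$(1-\mathcal L\kappa_m(z))(1+B/z)^m=1+\mathcal L\Psi_m^*(z)$$
for some $\Psi_m^*\in L^2(0,1)$. Approximate $\Psi^*_m$ in $L^2$ by $\Psi_m\in C_c^\infty(0,1)$. By Plancherel's theorem we can arrange that
$$e_m:=\int_{\mathbb R}\Big|1-\big(1+\mathcal L\Psi_m(iy)\big)\Big(\frac{iy}{iy+B}\Big)^m\Big|^2dy\le2\pi\Big(m^2+\frac1B\Big).$$
The matrix $(m^k)_{1\le m,k\le m_0}$ is invertible. So there are $\varphi_k\in C_c^\infty(0,1)$ with
$$\sum_{k=1}^{m_0}m^k\varphi_k(x)\frac{x^{k-1}e^{-x}}{(k-1)!}=\Psi_m(x),\qquad1\le m\le m_0 .$$

*Step 2: the approximant.* Let $W(\zeta)=T^{-1}g'(1/T)$. By Cauchy's formula, $W$ lies in every $\mathbf H^p_\infty$, $p<\infty$. Put
$$P=1+\sum_{k=1}^{m_0}\varphi_k(D/T)(W^k)\in\mathcal P_T .$$
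By (2.5),
$$|W\circ\tau_{y/T}|\le\frac{CL(1+|y|)^2}{1+T\Delta},\qquad\text{so}\qquad|P-1|\le\frac{C_BL^{m_0}}{1+T\Delta}.$$
For large $T$, (2.6) gives $|\Theta|\le e^{\varepsilon L}$. Together with (2.5), this gives $|1-\Theta|\le C_BLe^{\varepsilon L}/(1+T\Delta)$. Therefore
$$|1-P\Theta|\le\frac{C_Be^{2\varepsilon L}}{1+T\Delta}.\tag{4.3}$$

*Step 3: the limit on a slice.* Fix a typical $\zeta$, so that $f(0)f(i)\ne0$. Let $it_0$ be a zero of $f$ of order $m$. At the point $\tau_{t_0+y/T}\zeta$, as $T\to\infty$,
$$\Theta\to\Big(\frac{iy}{iy+B}\Big)^m,\qquad W\to\frac m{1+iy},\qquad P\to1+\mathcal L\Psi_m(iy).$$
The last limit follows by dominated convergence from the identity
$$(1+iy)^{-k}=\int_0^\infty\frac{x^{k-1}e^{-x}}{(k-1)!}e^{-iyx}dx.$$
Near $t_0$ we have $\Delta(\tau_t\zeta)=|t-t_0|$. Away from such points, $\Delta(\tau_t\zeta)$ is bounded below on $[0,1]$. So (4.3) and dominated convergence give
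$$T\int_0^1|1-P\Theta|^2(\tau_t\zeta)\,dt\to\sum_me_mn_m,\qquad T\int_0^1\frac{dt}{(B+T\Delta(\tau_t\zeta))^2}\to\frac2B\sum_mn_m.\tag{4.4}$$
At most $CL$ zeros lie within distance $1$ of the segment $[0,i]$. Hence
$$T\int_0^1(1+T\Delta(\tau_t\zeta))^{-2}dt\le CL,$$
and both expressions in (4.4) are bounded by $C_Be^{9\varepsilon L}$.

*Step 4: conclusion.* Take $Q$ and $C$ from Proposition 4.6, and put
$$\Omega=C\sup_{0\le t\le1}(Me^{\varepsilon L})\circ\tau_t.$$
This function does not depend on $B$ or $T$. Since $q>2$ and $e^{cL}\in L^1$, we may choose $\varepsilon$ so small that $\Omega^2e^{9\varepsilon L}\in L^1$.

We have $1-PQF=(1-P\Theta)+P\Theta(1-QF_{B/T})$. At the points $\tau_t\zeta$, $0\le t\le1$, it follows that
$$|1-PQF|\le\Big(1+\frac{\Omega(\zeta)}B\Big)|1-P\Theta|+\frac{\Omega(\zeta)}{B+T\Delta}.$$
Integrate in $t$ and $\zeta$, and use (4.4) with dominated convergence:
$$\limsup_{T\to\infty}\sqrt T\,\|1-PQF\|_2\le\Big(\int\Big(1+\frac\Omega B\Big)^2\sum_me_mn_m\,d\rho\Big)^{1/2}+\Big(\frac2B\int\Omega^2\sum_mn_m\,d\rho\Big)^{1/2}.$$
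As $B\to\infty$, the right side has upper limit at most $\sqrt\nu$. Since $PQ\in\mathcal P_{(1+CB^{-1/3})T}$, we obtain $\limsup Td_T^2\le\nu$. Proposition 4.4 gives the reverse inequality. ∎

## 5. The rate of approximation and the distance to the zero set

When $\nu=0$, Theorem 4.1 says only that $d_T^2=o(1/T)$. To determine the rate we assume, for some $\delta>0$ and $C\ge1$,
$$\|F_{-\delta}\|_p\le\exp(Cp^C),\qquad2\le p<\infty.\tag{H}$$

This is obvious for $F\in\mathbf A_{R,\infty}$ with $\lambda_j=1$. It also holds for every $F\in\mathbf S_\lambda$ when $\lambda_j=\log p_j$. Indeed, at most $p^{1/(2\sigma)}$ primes satisfy $p_j^{-\sigma}>\sqrt{2/p}$. For each of them, the dilation $H^2(\mathbb D)\to H^p(\mathbb D)$ has norm at most $(1-4^{-\sigma})^{-1/2}$. For the others it is a contraction.

We normalize as in Section 2, with $\delta=20$ in (H), and set
$$I(T)=\int e^{-2T\Delta}\,d\rho.$$

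**Theorem 5.1.** *Let $F$ satisfy (H) and have no zeros in $\mathbb D_2^\infty$. If $\operatorname{ess\,inf}\Delta>0$, then $d_T$ decays exponentially. Otherwise*
$$d_T^2=I(T)^{1+o(1)}.$$
*If moreover $F_{-20}$ is bounded, then in the second case, for each $\eta\in(0,1)$ and all large $T$,*
$$c_\eta I((1+\eta)T)\le d_T^2\le C_\eta I((1-\eta)T).$$

In finitely many variables this gives the exact order.

**Corollary 5.2.** *Let $F$ be holomorphic near $\overline{\mathbb D}^n$, with a zero on the boundary and none in $\mathbb D^n$. There are a rational $a\ge1$ and an integer $b\ge0$ such that*
$$d_T^2\asymp\rho\{\Delta\le1/T\}\asymp T^{-a}(\log T)^b.$$

*Proof.* By the maximum principle applied to $1/F_\sigma$, the function $F$ has a zero on $\mathbb T^n$. By Hurwitz's theorem, the sets $\{\Delta\le\epsilon\}$ have positive measure. They form a globally subanalytic family.

By [CLR], the volume in such a family is a polynomial in globally subanalytic functions of the parameter and their logarithms. It is therefore asymptotic to $c\epsilon^a|\log\epsilon|^b$, with $a$ rational and $b$ a nonnegative integer. Thus $I(T)\asymp T^{-a}(\log T)^b$, and Theorem 5.1 applies. Theorem 4.1 gives $a\ge1$. ∎

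**Proof of Theorem 5.1.** By (H) and Lemma 2.1, $1/F_\sigma\in\mathbf H^p_\infty$ for all $\sigma>0$ and $p<\infty$. Optimizing over $p$ in (2.3), we find that $\sup_{|t|\le1}L_0\circ\tau_t$ has tails $O(e^{-x^\beta})$ for some $\beta>1$. So, for every $C$, the function
$$\sup_t\frac{\exp(CL_0\log L_0)\circ\tau_t}{1+|t|}\tag{5.1}$$
lies in every $L^p$, $p<\infty$. It is bounded if $F_{-20}$ is bounded. Below, $\Omega$ denotes various functions with these two properties, independent of $T$. Fix $\eta\in(0,1)$.

*The upper bound.* Take a cutoff $\theta$ of Gevrey class $3/2$, equal to $1$ on $(-\infty,1-\eta]$ and to $0$ on $[1,\infty)$. Then $\Phi(z)=-\int\theta'(x)e^{xz}dx$ satisfies $\Phi(0)=1$ and
$$|\Phi(z)|\le Ce^{-\sqrt{|z|}}\max\big(e^{\operatorname{Re}z},e^{(1-\eta)\operatorname{Re}z}\big).$$
By Perron's formula,
$$P=\frac1{2\pi i}\int_{\operatorname{Re}s=1}\frac{\Phi(Ts)}{sF_s}\,ds$$
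is the series $1/F$ with its coefficients multiplied by $\theta(|\alpha|/T)$. Hence $P\in\mathcal P_T$.

Fix $\zeta$. From the strip $|\operatorname{Re}s|\le1$ remove the discs of radius $1/T$ about the zeros of $f$. If $\Delta\le2/T$, also remove the disc of radius $1/T$ about $0$. At the remaining points $s=\sigma+it$ we claim that
$$|f(0)/f(s)|\le(2+T|s|)^{C(L_0+L_0\circ\tau_t)}.$$
For $|s|\le3$, integrate (2.4) and use $|z|/|s-z|\le1+T|s|$. For $|s|>3$, compare $f(s)$ with $f(1+it)$ in the same way. Then use $|f(0)|\le e^{L_0}$ and $|f(1+it)|\ge e^{-L_0\circ\tau_t}$.

For $n\ge2$ and $y\ge0$ we have $(2+y)^{n+5}e^{-\sqrt y}\le e^{Cn\log n}$. So (5.1) gives
$$\Big|\frac{f(0)\Phi(Ts)}{f(s)}\Big|\le\Omega\,(1+T|s|)^{-4}\max\big(e^{T\sigma},e^{(1-\eta)T\sigma}\big).$$

Move the line of integration in $PF$ to the rest of the boundary of the perforated strip. If $\Delta>2/T$, the pole at $0$ contributes $1$. On the new contour, $|s|\ge1/T$ and $\sigma\le1/T$. Therefore
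$$|1-PF|\le\Omega\Big(e^{-(1-\eta)T\Delta}+\sum_{\operatorname{Re}z\ge-2}\frac{e^{(1-\eta)T\operatorname{Re}z}}{(1+T|z|)^4}\Big),$$
where $z$ runs over the zeros of $f$. The first term accounts for the line $\sigma=-1$ and for the case $\Delta\le2/T$.

If $|y-T\operatorname{Im}z|\le1$, then $T\Delta(\tau_{y/T}\zeta)\le T|\operatorname{Re}z|+1$. Each $y$ is related in this way to at most $CL(1+|y|)$ zeros in the sum. It follows that
$$|1-PF|\le\Omega\int_{\mathbb R}\frac{e^{-(1-\eta)T\Delta\circ\tau_{y/T}}}{(1+|y|)^3}\,dy .$$
The inequalities of Hölder and Minkowski give $d_T^2\le CI(T)^{1-\eta}$. When $\Omega$ is bounded, they give $d_T^2\le CI((1-\eta)T)$. In particular, $d_T$ decays exponentially if $\operatorname{ess\,inf}\Delta>0$.

*The lower bound.* Assume $\operatorname{ess\,inf}\Delta=0$. Let $P$ be a polynomial of degree at most $T$ such that $u=1-PF$ has $\|u\|_2\le1$. Since $P_\eta=(PF)_\eta/F_\eta$, (2.1) and Hölder's inequality give $\|P_\eta\|_2\le C$. Hence $\|P_{-3-\eta}\|_2\le Ce^{(3+2\eta)T}$. The same two inequalities now give $\|u_{-3}\|_2\le Ce^{3(1+\eta)T}$. By log-convexity,
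$$\|u_{-\sigma}\|_2\le C\|u\|_2^{1-\sigma/3}e^{(1+\eta)\sigma T},\qquad0\le\sigma\le3.$$

If $\Delta(\zeta)\le a<1$, the slice of $u$ equals $1$ at a point of modulus at most $a$. Apply the sub-mean value inequality on a disc of radius $1/T$ about that point, and integrate over $\zeta$. Taking the infimum over $P$, we get
$$\rho\{\Delta\le a\}\le C(1+Ta)^2\,d_T^{\,2-2(a+1/T)/3}\,e^{2(1+\eta)aT}.$$
The left side is positive for every fixed $a>0$. Hence $\log(1/d_T)=o(T)$. Inserting this, we obtain for large $T$
$$\rho\{\Delta\le a\}\le Cd_T^2e^{2(1+3\eta)aT},\qquad0<a<1.$$
Integration in $a$ gives $I((1+4\eta)T)\le Cd_T^2$. Finally, $I((1+4\eta)T)\ge I(T)^{1+4\eta}$ by Jensen's inequality. Since $I(T)\to0$ and $\eta$ is arbitrary, the theorem follows. ∎

## 6. The sharpness of the smoothness condition

In Theorem 4.1 the limit is either $0$ or at least $\lambda_*$. This gap disappears under any non-quasianalytic smoothness condition.

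**Proposition 6.1.** *Let $\omega\ge0$ be increasing and concave, with $\int_1^\infty\omega(t)t^{-2}dt<\infty$. There is a function $F=\sum c_\alpha\zeta^\alpha$ of two variables, without zeros in $\mathbb D^2$, such that $\sum|c_\alpha|^2e^{2\omega(|\alpha|)}<\infty$ and*
$$0<\liminf_{T\to\infty} Td_T^2\le\limsup_{T\to\infty} Td_T^2<\lambda_*.$$

*Proof.* We may assume $\omega(t)\ge\sqrt t$. Let $\mathcal A$ be the Banach algebra of functions $b$ on $\mathbb T$ with $\sum|\hat b(n)|e^{\omega(\lambda_2|n|)}<\infty$. It is regular by the Beurling–Domar theorem [Do]. So, given a short arc $\Gamma'$ and a closed subarc $\Gamma$ of its interior, some $b\in\mathcal A$ equals $1$ on $\Gamma$ and $0$ off $\Gamma'$.

Let $h\in\mathcal A$ be holomorphic in $\mathbb D$ with $\operatorname{Re}h=c|1-b|^2$ on $\mathbb T$. Take $c>0$ so small that $|h'|\le1$. Put
$$F=1-\zeta_1e^{-h(\zeta_2)}.$$
This function has no zeros in $\mathbb D^2$, and its coefficients have the required decay. Below, $|\cdot|$ denotes normalized arc length.

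For $\zeta_2\in\Gamma$, the function $1-PF$ is a polynomial in $\zeta_1$ of degree at most $T/\lambda_1+1$, and it equals $1$ at a point of $\mathbb T$. Hence $d_T^2\ge|\Gamma|/(T/\lambda_1+2)$.

In the other direction, put $u=\frac1n\sum_{k<n}\zeta_1^ke^{-kh}$. Then $\|u\|_2^2\le(|\Gamma'|+o(1))/n$, and
$$1-u=F\sum_{k<n}\frac{n-1-k}n\,\zeta_1^ke^{-kh}.$$
For $k<n$ and $l>2n$, three integrations by parts show that the $l$-th coefficient of $e^{-kh}$ is $O(l^{-3})$, uniformly in $k$ and $n$. So truncating the last sum at the power $\zeta_2^{2n}$ changes it by $O(n^{-2})$ in norm. Therefore $\limsup Td_T^2\le(\lambda_1+2\lambda_2)|\Gamma'|$. This is less than $\lambda_*$ if $\Gamma'$ is short enough. ∎

For example, in Corollary 4.2 the weight $n^\varepsilon$ cannot be replaced by $n^{1/(\log\log n)^2}$. We have not settled the remaining range.

**Question 6.2.** Does Theorem 4.1 hold whenever $\sum|c_\alpha|^2e^{2\omega(|\alpha|)}<\infty$ for an increasing concave $\omega$ with $\int_1^\infty\omega(t)t^{-2}dt=\infty$?
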